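\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\rg}{\mathscr{G}}

\begin{document}

\title[A short proof of maximal amenability]{A short proof of maximal amenability in von Neumann algebras of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boutonnet and Carderi showed that an infinite maximal amenable subgroup $H$ of a hyperbolic group $G$ generates a maximal amenable subalgebra of $LG$. We give a short proof. For each $g \notin H$ we write $G = F \cup gF$, where $F$ is an explicit set with infinitely many disjoint $H$-translates. A one-line computation then shows that $u_g$ is orthogonal to every amenable subalgebra containing $LH$. Decompositions of this kind also give their theorems on relatively hyperbolic groups, direct products and crossed products.
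\end{abstract}

\maketitle

\section{Introduction}

By Connes' theorem \cite{Co76}, amenable von Neumann algebras are hyperfinite, and so the amenable subalgebras of a II$_1$ factor are known up to isomorphism. Their position inside the factor is much harder to describe. Zorn's lemma provides maximal ones, but gives no way of recognizing them.

The first explicit example is due to Popa \cite{Po83}, who settled a problem of Kadison by proving that a free generator of a free group generates a maximal amenable subalgebra. His method, asymptotic orthogonality, was later applied to tensor products \cite{Sh06} and to the radial subalgebra \cite{CFRW10}. Boutonnet and Carderi extended it to all hyperbolic groups.

\begin{thma}[\cite{BC17}]
If $G$ is a hyperbolic group, then every infinite maximal amenable subgroup $H$ of $G$ generates a maximal amenable von Neumann subalgebra $LH$ of $LG$.
\end{thma}

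The original proof obtains central sequences from Connes' theorem, and locates them by studying the left and right actions of $H$ on the Gromov compactification. The simplest earlier proof that we know is the second one by the same authors \cite{BC15}. It has two parts. North-south dynamics on the boundary shows that $H$-invariant measures are singular to their translates by elements outside $H$. Then a unitary of the larger algebra is approximated by a finite sum, a cut-off function is built from regularity of measures and Urysohn's lemma, and a central state is estimated from above and from below. Another approach through boundaries is indicated by Hartman and Kalantar \cite{HK21}. Recently Ariza Mej\'ia, Chifan, Fern\'andez Quero and Ioana \cite{ACFI26} proved a stronger absorption theorem, by combining a criterion of Ozawa \cite{Oz15} with the theory of hyperbolically embedded subgroups and a moment computation.

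In this article we replace both parts of the proof in \cite{BC15} by elementary identities. Take $a \in H$ of infinite order and, using the Gromov product of $G$, put
\[F = \{x \in G : (x|a^n) < R \text{ for all } n \in \mathbb{Z}\}.\]
The identity $(x|h^{-1}) + (hx|h) = |h|$, which holds in every finitely generated group, shows that $F$ has infinitely many disjoint translates under $\langle a \rangle$. So a central state vanishes on the projection $p$ onto $\ell^2(F)$. If $g \notin H$ and $R$ is large, thin triangles give $G = F \cup gF$, which is the identity $u_g = pu_g + (1-p)u_gp$. The theorem follows by applying the state. Beyond textbook facts on elements of infinite order, listed in Section \ref{sec:hyp}, the argument involves no boundary, no measure theory and no approximation.

Several ideas are borrowed. Central states were brought to this problem in \cite{BC15}, and our covering condition is a strong form of the singularity condition of that paper. Killing an operator through a vanishing corner is the last step in the work of Boutonnet and Houdayer on amalgamated free products \cite{BH18}, where the projection comes from reduced words. Such decompositions of a group go back to Powers \cite{Pw75}, and a similar covering is used in \cite{OTY26} to prove proper proximality. Our contribution is to observe that in a hyperbolic group the set $F$ above can play the role of a set of reduced words, and that this is all one needs.

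The other results of \cite{BC17} follow in the same way. For a relatively hyperbolic group, $F$ is a union of two half-spaces of the coned-off graph, and Bowditch's compactification is not needed to prove the next theorem.

\begin{thmb}[\cite{BC17}]
Suppose that $G$ is hyperbolic relative to a family $\rg$, that $H \in \rg$ is infinite, and that $LH$ has property Gamma. Then no strictly larger von Neumann subalgebra of $LG$ has property Gamma.
\end{thmb}

\begin{corc}[\cite{BC17}]
The conclusion of Theorem A holds for every group $G$ which is hyperbolic relative to a family of amenable subgroups.
\end{corc}

Coverings pull back along the coordinates of a direct product, so the last result requires no relative form of asymptotic orthogonality.

\begin{thmd}[\cite{BC17}]
For $1 \leq i \leq n$, let $G_i$ be hyperbolic relative to $\rg_i$ and let $H_i \in \rg_i$ be infinite and amenable. Let $G = \prod_i G_i$ act on a finite amenable von Neumann algebra $(Q,\tau)$, preserving $\tau$, and let $H = \prod_i H_i$. Then $Q \rtimes H$ is a maximal amenable subalgebra of $Q \rtimes G$.
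\end{thmd}

\subsection*{Organization of the article}
Section 2 proves the orthogonality criterion and lists the geometric facts that we quote. Theorem A is proved in Section 3, using only Sections \ref{sec:states} and \ref{sec:hyp}. Theorem B and Corollary C are treated in Section 4, and Theorem D in Section 5.

\section{Preliminaries}

\subsection{Central states and group von Neumann algebras}
\label{sec:states}

Let $P$ be an amenable von Neumann subalgebra of a tracial von Neumann algebra $(M,\tau)$. Then $\tau$ extends to a state $\varphi$ on $B(L^2(M))$ which is \emph{$P$-central}:
\[\varphi(xT) = \varphi(Tx) \quad \text{for all } x \in P,\ T \in B(L^2(M)).\]
Indeed, amenability means that there is a conditional expectation $\Psi : B(L^2(P)) \to P$, and one takes $\varphi(T) = \tau(\Psi(e_PTe_P))$, where $e_P$ is the projection onto $L^2(P)$.

For a countable group $G$, write $u_g$, $g \in G$, for the canonical unitaries of $LG \subset B(\ell^2(G))$. For $F \subset G$ let $p_F$ be the projection onto $\ell^2(F)$, so that $u_gp_Fu_g^* = p_{gF}$. If $G = F \cup gF$, then $(1-p_F)u_g(1-p_F) = (1-p_F)(1-p_{gF})u_g = 0$, that is,
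\begin{equation}\label{eq:split}
u_g = p_Fu_g + (1-p_F)u_gp_F.
\end{equation}

\begin{defn}
Let $A$ be an infinite subgroup of $G$. A set $F \subset G$ is \emph{$A$-wandering} if $K = \{h \in A : hF \cap F \neq \emptyset\}$ is finite.
\end{defn}

Choosing $h_n \in A \setminus \bigcup_{i<n} h_iK$ inductively, we get infinitely many pairwise disjoint translates $h_nF$.

\begin{prop}\label{prop:criterion}
Let $A < G$ be an infinite subgroup and let $P$ be an amenable von Neumann algebra with $LA \subset P \subset LG$. If $g \in G$ and $G = F \cup gF$ for some $A$-wandering set $F$, then $\tau(x^*u_g) = 0$ for all $x \in P$.
\end{prop}
\begin{proof}
Let $\varphi$ be a $P$-central state extending $\tau$, and put $p = p_F$. We have $\varphi(p_{hF}) = \varphi(p)$ for all $h \in A$, and infinitely many of these projections are pairwise orthogonal. So $\varphi(p) = 0$. By the Cauchy--Schwarz inequality, $\varphi(pT) = \varphi(Tp) = 0$ for every $T$. For $x \in P$, \eqref{eq:split} and centrality now give
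\[\tau(x^*u_g) = \varphi(pu_gx^*) + \varphi(x^*(1-p)u_gp) = 0. \qedhere\]
\end{proof}

\subsection{Hyperbolic groups}
\label{sec:hyp}

A connected graph is \emph{hyperbolic} if, for some integer $\delta \geq 1$, every side of a geodesic triangle lies within distance $\delta$ of the union of the two other sides. Let $G$ be a hyperbolic group, that is, a group whose Cayley graph for some finite generating set is hyperbolic. We write $|x|$ for the word length, $d(x,y) = |x^{-1}y|$ for the distance, $[x,y]$ for a geodesic, and
\[(x|y) = \tfrac12\big(|x| + |y| - d(x,y)\big)\]
for the Gromov product. Note that $(x|y) \leq \min(|x|,|y|)$. After enlarging $\delta$, hyperbolicity takes the following form \cite[III.H.1.17]{BrH99}:
\begin{equation}\label{eq:thin}
\text{if } z \in [e,x] \text{ and } |z| \leq (x|y), \text{ then } d(z,[e,y]) \leq \delta.
\end{equation}
We quote three classical facts.
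\begin{itemize}
\item[(H1)] A quasi-geodesic and a geodesic with the same endpoints are at Hausdorff distance bounded in terms of $\delta$ and the quasi-geodesic constants \cite[III.H.1.7]{BrH99}.
\item[(H2)] Every infinite subgroup of $G$ contains an element of infinite order \cite[8.36--8.37]{GdH90}.
\item[(H3)] If $a \in G$ has infinite order, then $n \mapsto a^n$ is a quasi-geodesic, and $\langle a \rangle$ has finite index in the centralizer of $a$ \cite[III.$\Gamma$.3.10]{BrH99}.
\end{itemize}
A well-known consequence of (H3) is that the commensurator
\[E(a) = \{g \in G : \langle a \rangle \cap g\langle a \rangle g^{-1} \neq \{e\}\}\]
is an amenable group. Indeed, $ga^mg^{-1} = a^n$ forces $|m| = |n|$, because $\lim_k |a^k|/k > 0$. So $E(a)$ is the increasing union of the normalizers of the groups $\langle a^{n!} \rangle$. Each of these contains the centralizer of $a^{n!}$ with index at most $2$, hence is virtually cyclic.

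\subsection{Relatively hyperbolic groups}

Let $G$ be generated by a finite symmetric set $S$, and let $\rg$ be a family of subgroups, finite as usual. The \emph{coned-off graph} $\hat\Gamma$ is obtained from the Cayley graph by adding, for each $H \in \rg$ and each coset $xH$, a vertex $[xH]$ adjacent to the elements of $xH$. The group $G$ acts on it by left translation. Following \cite{Bo12}, $G$ is \emph{hyperbolic relative to $\rg$} if, for some $S$, the graph $\hat\Gamma$ is hyperbolic and \emph{fine}: only finitely many embedded loops of a given length pass through a given edge.

\section{Hyperbolic case: proof of Theorem A}

\begin{prop}\label{prop:hyp}
Let $a$ be an element of infinite order in a hyperbolic group $G$, and put $A = \langle a \rangle$. For every $g \in G \setminus E(a)$ there is an $A$-wandering set $F$ such that $G = F \cup gF$.
\end{prop}
\begin{proof}
For any $R > 0$ the set
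\[F = \{x \in G : (x|h) < R \text{ for all } h \in A\}\]
is $A$-wandering: if $h \in A$ and $x, hx \in F$, then $|h| = (x|h^{-1}) + (hx|h) < 2R$.

Let us choose $R$. By (H3), the sequences $(e,a^{\pm1},\dots,a^{\pm n})$ and $(e,g,ga^{\pm1},\dots,ga^{\pm n})$ are quasi-geodesics, with constants independent of $n$. By (H1) there is $r$ such that, for all $h \in A$, the geodesic $[e,h]$ stays within distance $r$ of $A$ and $[e,gh]$ stays within distance $r$ of $gA$. Let $B \subset G$ be the ball of radius $r + \delta$ around $e$. Since $A \cap gAg^{-1} = \{e\}$, each set $Ab \cap gAb'$ has at most one element, so $AB \cap gAB$ is finite. Take an integer $m \geq 1$ larger than the lengths of all its elements, and put $R = m + |g|$.

Suppose that $x \notin F \cup gF$. Then there are $h,k \in A$ such that
\[(x|h) \geq R \geq m \quad \text{and} \quad (x|gk) \geq (g^{-1}x|k) - |g| \geq m.\]
In particular $|x| \geq m$. By \eqref{eq:thin}, the vertex of length $m$ on $[e,x]$ is within distance $\delta$ of both $[e,h]$ and $[e,gk]$. So it belongs to $AB \cap gAB$, contrary to the choice of $m$.
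\end{proof}

\begin{proof}[Proof of Theorem A]
The algebra $LH$ is amenable because $H$ is. Let $P$ be amenable with $LH \subset P \subset LG$, and use (H2) to pick $a \in H$ of infinite order. By Propositions \ref{prop:hyp} and \ref{prop:criterion}, the Fourier coefficients of the elements of $P$ vanish outside $E(a)$. Hence
\[LH \subset P \subset LE(a).\]
Thus $H$ is contained in the amenable group $E(a)$. By maximality $H = E(a)$, and so $P = LH$.
\end{proof}

\begin{rem}
The proof shows that every amenable subalgebra containing $u_a$ lies in $LH$, a fact also noted in \cite{BC17}. A few more lines give the same conclusion for any amenable $P \subset LG$ such that $P \cap LH$ is diffuse. This was announced in \cite{BC15} and is the hyperbolic case of \cite[Theorem A]{ACFI26}.

Indeed, $A$ has finite index in $H$ \cite[8.37]{GdH90}, so $(x|h)$ is bounded on $F \times H$, and as above $K = \{h \in H : hF \cap F \neq \emptyset\}$ is finite. Put $p = p_F$ and take a Haar unitary $w \in P \cap LH$. Comparing matrix coefficients gives $pw^np = \sum_{h \in K} \tau(w^nu_h^*)\,pu_hp$, which tends to $0$ in norm as $|n| \to \infty$. So a $P$-central state $\varphi$ satisfies
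\[\varphi(p)^2 \leq \Big\Vert \frac1N \sum_{i=1}^N w^ipw^{-i} \Big\Vert^2 \leq \frac1{N^2}\sum_{i,j=1}^N \Vert pw^{j-i}p \Vert \longrightarrow 0,\]
and the proof of Proposition \ref{prop:criterion} ends as before.
\end{rem}

\section{Relatively hyperbolic case}

\subsection{Proof of Theorem B}

Let $G$ be hyperbolic relative to $\rg$ and let $H \in \rg$ be infinite. From now on $d$ and $\delta$ refer to $\hat\Gamma$. The vertex $c = [H]$ has stabilizer $H$, and its neighbours are the elements of $H$. For a vertex $x \neq c$, let $\pi(x) \subset H$ be the nonempty set of neighbours of $c$ which lie on a geodesic from $c$ to $x$. Then $\pi(hx) = h\pi(x)$ for $h \in H$.

Call $F \subset G$ \emph{narrow} if $\pi(F) = \bigcup_{x \in F}\pi(x)$ is finite. A narrow set is $H$-wandering, since for $h \in H$ the relation $hF \cap F \neq \emptyset$ implies $h \in \pi(F)\pi(F)^{-1}$. The next lemma is a standard form of bounded coset penetration \cite{Fa98,Bo12}.

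\begin{lem}\label{lem:angle}
There is a finite set $D \subset H$ with the following property. If two vertices $x,y$ are joined by a geodesic avoiding $c$, then $\pi(y) \subset aD$ for every $a \in \pi(x)$.
\end{lem}
\begin{proof}
Let $D$ be the set of $h \in H$ which are joined to $e$ by a path of length at most $8\delta + 2$ avoiding $c$. For $h \neq e$, a shortest such path closes up through $c$ into an embedded loop containing the edge $(c,e)$. So $D$ is finite by fineness.

Take $a \in \pi(x)$ and $b \in \pi(y)$. Consider a geodesic triangle with sides $\alpha$ from $c$ to $x$ through $a$, $\beta$ from $c$ to $y$ through $b$, and $\gamma$ from $x$ to $y$ avoiding $c$. It suffices to join $a$ to $b$ in at most $8\delta + 2$ steps while avoiding $c$.

From $a$, follow $\alpha$ away from $c$ for $\delta$ steps, stopping if $x$ is reached. If it is not, we are at distance $\delta + 1$ from $c$, so we can go on to $\beta \cup \gamma$ in at most $\delta$ steps without meeting $c$. In both cases a path of length at most $2\delta$ avoiding $c$ joins $a$ to a vertex $a' \in \beta \cup \gamma$. Likewise we join $b$ to a vertex $b' \in \alpha \cup \gamma$. Both $a'$ and $b'$ are within distance $2\delta + 1$ of $c$. If $a' \in \beta$, we continue along $\beta$ to $b$ in at most $2\delta$ steps, and the case $b' \in \alpha$ is symmetric. Otherwise $\gamma$ joins $a'$ to $b'$ in at most $4\delta + 2$ steps.
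\end{proof}

\begin{prop}\label{prop:rel}
For every $g \in G \setminus H$ there is a narrow set $F$ such that $G = F \cup gF$.
\end{prop}
\begin{proof}
Put $F_g = \{x \in G : d(x,gc) \leq d(x,c)\}$. As $gc \neq c$, a geodesic from $gc$ to a point of $F_g$ cannot pass through $c$. So $F_g$ is narrow by Lemma \ref{lem:angle}, and so is $F_{g^{-1}}$. Since $gF_{g^{-1}} = \{x \in G : d(x,c) \leq d(x,gc)\}$, we can take $F = F_g \cup F_{g^{-1}}$.
\end{proof}

As in \cite{BC17}, a diffuse tracial von Neumann algebra $P$ has \emph{property Gamma} if it contains unitaries $v_n \to 0$ weakly with $\Vert xv_n - v_nx \Vert_2 \to 0$ for all $x \in P$. Such a sequence will stand in for the central state. We regard $LG$ as a subspace of $\ell^2(G)$. The use of disjoint conjugates in the next proof comes from \cite{Po83,BC17}.

\begin{lem}\label{lem:central}
Let $v_n \in LG$ be unitaries tending weakly to $0$, with $\Vert u_hv_n - v_nu_h \Vert_2 \to 0$ for all $h \in H$. Then $\Vert p_F(v_ny) \Vert_2 \to 0$ for every narrow set $F$ and every $y \in LG$.
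\end{lem}
\begin{proof}
Lemma \ref{lem:angle} gives $\pi(Fs) \subset \pi(F)D$ for $s \in S$, so all right translates of $F$ are narrow. Since $\Vert p_F(v_nu_t) \Vert_2 = \Vert p_{Ft^{-1}}(v_n) \Vert_2$ and $\Vert p_F(v_ny) \Vert_2 \leq \Vert y \Vert_2$, linearity and density reduce us to $y = 1$.

The set $F \cap H \subset \pi(F)$ is finite, so $\Vert p_{F \cap H}(v_n) \Vert_2 \to 0$. The rest of $F$ is contained in $W = (F \setminus H)H$. For $x \in G \setminus H$ and $h \in H$, both $x$ and $xh$ are adjacent to $[xH] \neq c$. Hence $\pi(W) \subset \pi(F)D^2$ and $W$ is narrow. So there is a sequence $(h_k)$ in $H$ for which the sets $h_kW = h_kWh_k^{-1}$ are pairwise disjoint. For fixed $N$ and $n \to \infty$,
\[1 \geq \sum_{k=1}^N \Vert p_{h_kWh_k^{-1}}(v_n) \Vert_2^2 = \sum_{k=1}^N \Vert p_W(u_{h_k}^*v_nu_{h_k}) \Vert_2^2 = N \Vert p_W(v_n) \Vert_2^2 + o(1).\]
Therefore $\Vert p_W(v_n) \Vert_2 \to 0$.
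\end{proof}

\begin{proof}[Proof of Theorem B]
Let $LH \subset P \subset LG$, and let $(v_n)$ witness property Gamma for $P$. Take $x \in P$, $g \in G \setminus H$, and $F$ as in Proposition \ref{prop:rel}. By \eqref{eq:split},
\[|\tau(x^*u_g)| = |\langle u_gv_n, xv_n \rangle| \leq \Vert p_F(xv_n) \Vert_2 + \Vert x \Vert_2 \Vert p_F(v_n) \Vert_2.\]
Since $\Vert xv_n - v_nx \Vert_2 \to 0$, Lemma \ref{lem:central} shows that the right side tends to $0$. Thus $x \in LH$.
\end{proof}

\subsection{Proof of Corollary C}

We use the same reduction as \cite{BC17}, based on two results about a group $G$ which is hyperbolic relative to $\rg$. Call $a \in G$ \emph{hyperbolic} if it has infinite order and is not conjugate into a member of $\rg$.
\begin{itemize}
\item An infinite amenable subgroup of $G$ is either conjugate into a member of $\rg$, or has a finite index subgroup generated by a hyperbolic element (\cite[Theorems 2T and 3A]{Tu94}, with \cite[Definition 1]{Bo12}).
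\item A hyperbolic element $a$ lies in a largest virtually cyclic subgroup $E(a)$, and $G$ is hyperbolic relative to $\rg \cup \{E(a)\}$ \cite[Theorem 4.3 and Corollary 1.7]{Os06}.
\end{itemize}

Assume that the members of $\rg$ are amenable, and let $H < G$ be infinite and maximal amenable. By maximality, $H$ is either a conjugate of a member of $\rg$ or one of the groups $E(a)$. After conjugating $H$ or enlarging $\rg$, we have $H \in \rg$. Propositions \ref{prop:rel} and \ref{prop:criterion}, with $A = H$, show that $LH$ is maximal amenable. \qed

\medskip

After this reduction Theorem B applies too, since the diffuse amenable algebra $LH$ has property Gamma \cite{Co76}. So in Theorem A and Corollary C, $LH$ is also maximal among subalgebras with property Gamma.

\section{Product case: proof of Theorem D}

The algebra $Q \rtimes H$ is amenable, since $Q$ and $H$ are. Put $M = Q \rtimes G$ and let $P$ be amenable with $Q \rtimes H \subset P \subset M$. For $F \subset G$, let $p_F$ now be the projection of $L^2(M)$ onto $\bigoplus_{t \in F} L^2(Q)u_t$. The relations $u_gp_Fu_g^* = p_{gF}$ and \eqref{eq:split} remain valid.

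Fix $g \in G \setminus H$ and an index $i$ with $g_i \notin H_i$. Proposition \ref{prop:rel} provides an $H_i$-wandering set $F_i \subset G_i$ with $G_i = F_i \cup g_iF_i$. Its preimage $F \subset G$ is $H_i$-wandering and satisfies $G = F \cup gF$. Let $\varphi$ be a $P$-central state on $B(L^2(M))$ extending $\tau$. As $F$ has infinitely many disjoint $H_i$-translates, $\varphi(p_F) = 0$. For $x \in P$ and $q \in Q$ we have $x^*q \in P$, and so
\[\tau(x^*qu_g) = \varphi(p_Fu_gx^*q) + \varphi(x^*q(1-p_F)u_gp_F) = 0.\]
Hence $P$ is orthogonal to $Qu_g$ for every $g \notin H$, which means that $P = Q \rtimes H$. \qed

\end{document}
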